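# Minimal Output Entropy of the One-Box Channels for the Orthogonal and Symplectic Groups

Claude

*Autonomous unpublished manuscript*

## Abstract

Lieb and Solovej proved the Wehrl entropy conjecture for spins by showing that, for certain covariant quantum channels, the output of a coherent state majorises every other output. Reuvers recently established this property for the unitary group channels which add one box to an arbitrary Young diagram.

In this paper the minimal output entropy of the one-box Cartan channel is determined for every irreducible representation of $\mathrm{Spin}(N)$ and $\mathrm{Sp}(N)$. The minimisers are exactly the coherent states, and the minimum is given by an explicit recursion. This also yields the classical capacity of the channel.

For the orthogonal groups the full majorisation property is proved. For every symplectic group of rank at least three it is shown to be false, so the symplectic entropy bound needs a different argument.

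# 1 Introduction

Few conjectures are proved before the paper usually cited for them reaches print. Wehrl's suggestion that coherent states have the least classical entropy appeared in 1979 [14], while Lieb's proof is dated 1978 [5]. Lieb's own conjecture, that the same holds for spins, had to wait some thirty-five years.

Its proof, by Lieb and Solovej [6], passes through a quantum channel. Let $V_\lambda$ and $V_\mu$ be irreducible modules of a compact group, and let $P$ project $V_\mu\otimes V_\lambda$ onto $V_{\lambda+\mu}$. The *Cartan channel* sends a state $\omega$ on $V_\lambda$ to a multiple of $P(1\otimes\omega)P$. For $\mathrm{SU}(2)$, Lieb and Solovej showed that the output of a coherent state majorises all other outputs, and recovered the classical entropy as $\mu\to\infty$. They later extended this to the symmetric representations of $\mathrm{SU}(N)$ [7].

The classical entropy bound has recently been proved for all compact connected semisimple groups by Zhang (see the account in [11]). Much less is known about the channels themselves. Reuvers [11] proved majorisation for the unitary group channels which add or remove one box, and related it to the Pauli principle. To our knowledge the orthogonal and symplectic one-box channels have remained open, apart from cases which reduce to unitary groups.

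Here we solve the entropy problem for these groups when $V_\mu$ is the vector representation. There is no restriction on $\lambda$, and spinor representations are included. Coherent states are the only minimisers (Theorems 4.1 and 5.1). Majorisation holds for the orthogonal groups, but fails for $\mathrm{Sp}(2n)$ whenever $n\ge3$ (Theorem 5.2).

Section 2 sets up the groups and the channel. In Section 3 the output of a coherent state is found from the triangular recursion used by Perelomov and Popov [10] to evaluate Casimir invariants. In Section 4 an arbitrary output is expanded in fermionic one-particle density matrices, which settles the orthogonal case. Section 5 treats the symplectic case, where some coefficients in this expansion can be negative. The capacity is calculated in Section 6.

# 2 The Construction of the Channel

## 2.1 The Groups and Their Modules

Let $G$ be either $\mathrm{Spin}(N)$ with $N\ge3$, or the compact symplectic group $\mathrm{Sp}(N)$ with $N\geq4$ even. Set $\theta=1$ in the first case and $\theta=-1$ in the second. Write
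$$n=\lfloor N/2\rfloor,\qquad \bar j=N+1-j .$$

The vector representation $V=\mathbb C^N$ has an orthonormal basis $e_1,\dots,e_N$ with weights $\varepsilon_j=-\varepsilon_{\bar j}$. We normalise $(\varepsilon_i,\varepsilon_j)=\delta_{ij}$ for $i,j\le n$. The positive roots are the $\varepsilon_i-\varepsilon_j$ with $i<j$, where $i=\bar j$ is excluded in the orthogonal case.

For $A\in\operatorname{End}V$, let $\bar A$ be its adjoint with respect to the invariant *bilinear* form. Up to a unitary conjugation this is the transpose. The map $A\mapsto\bar A$ is an equivariant linear involution which reverses products and preserves traces and positivity. It reverses the order of the entries of a diagonal matrix.

Fix an irreducible module $V_\lambda$ with unit highest weight vector $v$. The *coherent states* are the pure states given by $gv$, $g\in G$. Put
$$\lambda_j=(\lambda,\varepsilon_j),\qquad m_j=\lambda_j-\lambda_{j+1}=m_{N-j}.$$
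For $\mathrm{Spin}(2n)$ we apply the diagram automorphism fixing $V$, if necessary, so that $\lambda_n\ge0$. Then all $m_j\ge0$.

If $\lambda'$ and $\lambda-\lambda'$ are dominant, $V_\lambda$ embeds isometrically in $V_{\lambda'}\otimes V_{\lambda-\lambda'}$. Tracing out the second factor gives the *reduction* to $V_{\lambda'}$. This is an equivariant map on states which preserves the highest weight state.

## 2.2 The Channel and Its Spectrum

Let $P$ be the orthogonal projection of $V\otimes V_\lambda$ onto the submodule $V_{\lambda+\varepsilon_1}$ generated by $e_1\otimes v$. The one-box channel is
$$\mathcal C(\omega)=T^{-1}P(1\otimes\omega)P,\qquad T=\frac{\dim V_{\lambda+\varepsilon_1}}{\dim V_\lambda}.$$

For an invariant Hermitian operator $H$ on $V\otimes V_\lambda$, define the $N\times N$ matrix
$$H[\omega]=\operatorname{tr}_{V_\lambda}H(1\otimes\omega),$$
and abbreviate $H[\psi\psi^*]$ to $H[\psi]$. This identifies such operators with the equivariant, Hermiticity preserving linear maps $\operatorname{End}V_\lambda\to\operatorname{End}V$. We define $\bar H$ by $\bar H[\omega]=\overline{H[\omega]}$. By Schur's lemma, $\operatorname{tr}H[\omega]$ is the same for all states $\omega$. If $H\geq 0$, then $H[\omega]\ge0$ for all states.

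For a unit vector $\psi$, let $K$ be the map $w\mapsto P(w\otimes\psi)$. Then $T\mathcal C(\psi\psi^*)=KK^*$ and $P[\psi]=K^*K$. The output therefore has the same non-zero eigenvalues as $P[\psi]/T$.

For Hermitian matrices with equal traces, $A\prec B$ means that, for each $k$, the sum of the $k$ largest eigenvalues of $A$ is at most that of $B$. We use two standard facts [8]:

- The sum of the $k$ largest eigenvalues is subadditive.
- If $A\prec B$ and $f$ is convex, then $\operatorname{tr}f(A)\le\operatorname{tr}f(B)$. For strictly convex $f$, equality forces the spectra to coincide.

The entropy of a state is $S(\omega)=-\operatorname{tr}\omega\log\omega$.

# 3 The Output of a Coherent State

## 3.1 Setting up the Recursion

The matrix $H[v]$ commutes with the maximal torus, so it is diagonal. We call its entries
$$h_j=\langle e_j\otimes v,\,H(e_j\otimes v)\rangle$$
the *diagonal* of $H$.

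The vector $vv^*\in V_\lambda\otimes V_\lambda^*$ is the product of a highest and a lowest weight vector, so it generates the whole module. Hence the coherent states span $\operatorname{End}V_\lambda$, which gives:

**Lemma 3.1.** *An invariant operator on $V\otimes V_\lambda$ is determined by its diagonal.*

The same spanning property shows that $\mathcal C$ is injective, since the expectation of $T\mathcal C(\omega)$ in $g(e_1\otimes v)$ is $\langle gv,\omega\, gv\rangle$. As entropy is strictly concave, only pure inputs can minimise it.

Now let $L=\sum_aY_a\otimes Y_a$ be the split Casimir operator on $V\otimes V_\lambda$, where $\{Y_a\}$ is an orthonormal basis of $i\,\mathrm{Lie}(G)$. It is scalar on each isotypic component, so it commutes with every invariant operator. Choose root vectors $E_\beta$ and $F_\beta=E_\beta^*$ such that $[E_\beta,F_\beta]$ acts on the weight $\mu$ as $(\mu,\beta)$. Then
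$$L(e_j\otimes v)=\lambda_j\,e_j\otimes v+\sum_{\beta>0}E_\beta e_j\otimes F_\beta v .$$

For $\beta=\varepsilon_i-\varepsilon_j$ we have $\|E_\beta e_j\|^2=c_{ij}$, where $c_{ij}=1-\theta\delta_{i\bar j}$. Moreover
$$E_\beta e_j\otimes F_\beta v=F_\beta(E_\beta e_j\otimes v)-c_{ij}\,e_j\otimes v .$$
Since $H$ commutes with $F_\beta$ and $E_\beta v=0$, the diagonal of $LH$ is
$$(LH)_j=\lambda_jh_j+\sum_{i<j}c_{ij}(h_i-h_j). \tag{3.1}$$
This is the recursion of [10].

We also need it in difference form. Let $\chi_j=1$ if $\bar j<j$ and $\chi_j=0$ otherwise, and set
$$\ell_j=\lambda_j-j+1+\theta\chi_j,\qquad \partial_jH=h_j-h_{j+1}.$$
Subtracting consecutive cases of (3.1) gives
$$\partial_j(LH)=\ell_{j+1}\partial_jH+m_jh_j+\theta\big[\chi_{j+1}(h_{N-j}-h_j)-\chi_j(h_{N+1-j}-h_j)\big].$$
The bracket vanishes for $j\le n$ and equals $\partial_{N-j}H$ for $j>n$. Thus
$$\boxed{\partial_j(LH)=\ell_{j+1}\partial_jH+m_jh_j+\theta\,\mathbf 1_{j>n}\,\partial_{N-j}H.} \tag{3.2}$$

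## 3.2 Calculating the Eigenvalues

Let $x_1,\dots,x_N$ be the diagonal of $P$, so that $\sum_j x_j=T$. Put
$$d_j=x_j-x_{j+1},\qquad a_j=\lambda_1-\ell_j ,$$
and note that $a_j>0$ for $j\ge2$. As $LP=\lambda_1P$, equations (3.1) and (3.2) become
$$\boxed{x_1=1,\qquad a_jx_j=\sum_{i<j}c_{ij}x_i,} \tag{3.3}$$
$$\boxed{a_{j+1}d_j=m_jx_j+\theta\,\mathbf 1_{j>n}\,d_{N-j}.} \tag{3.4}$$

It follows that every $x_j$ is positive. Setting $R=\{j:m_j>0\}$, we also find:

- $d_j=0$ for $j\notin R$;
- $d_j>0$ for $j\in R$ with $j\le n$;
- in the orthogonal case, $d_j>0$ for every $j\in R$.

One special case will be needed. If $N=2n+1$ and $\lambda_n=\frac12$, then $a_{n+2}=a_{n+1}+\frac12$, and
$$a_{n+2}d_{n+1}=\tfrac12x_{n+1}+d_n=\tfrac12x_n+\tfrac12d_n=a_{n+2}d_n .$$
Hence in this case
$$d_{n+1}=d_n. \tag{3.5}$$

The output entropy of a coherent state is
$$S_\lambda=\log T-\frac1T\sum_{j=1}^Nx_j\log x_j . \tag{3.6}$$

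# 4 The Output of an Arbitrary State

## 4.1 Constructing the Fermionic Matrices

A state on $\Lambda^jV$ has a one-particle density matrix $\gamma$, where $\langle w,\gamma w\rangle$ is the mean occupation number of the unit vector $w$. It satisfies $\operatorname{tr}\gamma=j$ and the Pauli principle $0\le\gamma\le1$ [2]. We use this to define an invariant operator $D_j$ for each $j\in R$.

**Case 1: $j\le n$, excluding $j=n$ with $\lambda_n=\frac12$.** Let $\varpi_j=\varepsilon_1+\dots+\varepsilon_j$. The weight $\lambda-\varpi_j$ is dominant, and $e_1\wedge\dots\wedge e_j$ generates a copy of $V_{\varpi_j}$ in $\Lambda^jV$. Let $D_j[\omega]$ be the one-particle density matrix of the reduction of $\omega$ to $V_{\varpi_j}$. The diagonal of $D_j$ is $(1^j,0^{N-j})$.

**Case 2: $j=n$ and $\lambda_n=\frac12$.** Reduce $\omega$ to a state $\omega'$ on the spinor module with highest weight $\frac12\varpi_n$, and put $D_n[\omega]=\frac12+L[\omega']$.

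The matrix $L[\omega']=\sum_a\operatorname{tr}(\omega'Y_a)Y_a$ can be diagonalised by an element of $G$. Its entries are then $(\mu,\varepsilon_i)$, where $\mu$ is an average of spinor weights. So $0\le D_n[\omega]\le1$. The diagonal is $(1^n,0^n)$ for even $N$ and $(1^n,\frac12,0^n)$ for odd $N$.

**Case 3: $j>n$.** Put $D_j=1-\bar D_{N-j}$.

Thus $D_j$ has diagonal $(1^j,0^{N-j})$, with one exception. When $N$ is odd and $\lambda_n=\frac12$, both $D_n$ and $D_{n+1}$ have diagonal $(1^n,\frac12,0^n)$. Comparing diagonals, and using (3.5) for the exception, Lemma 3.1 gives
$$\boxed{P=x_N+\sum_{j\in R}d_jD_j,\qquad L=\lambda_N+\sum_{j\in R}m_jD_j.} \tag{4.1}$$
From now on, all sums involving the $D_j$ are restricted to $R$.

In each case $0\le D_j[\omega]\le1$, the trace is fixed, and $D_j[v]$ has at most one eigenvalue other than $0$ or $1$. Therefore $D_j[\omega]\prec D_j[v]$. The matrices $D_j[v]$ are all diagonal with non-increasing entries, so subadditivity gives:

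**Lemma 4.1.** *If $H$ is a real constant plus a non-negative combination of the $D_j$, then $H[\omega]\prec H[v]$ for every state $\omega$.*

## 4.2 Recognising Coherent States

For a unit vector $\psi$ define
$$\Delta_{ij}=\operatorname{tr}D_i[v]D_j[v]-\operatorname{tr}D_i[\psi]D_j[\psi].$$
For $i\le j$ we have
$$\Delta_{ij}=\operatorname{tr}D_i[\psi](1-D_j[\psi])\ge0, \tag{4.2}$$
unless both operators are the exceptional one above. In that case $\Delta_{ij}\ge0$ by majorisation.

Suppose all the $\Delta_{ij}$ vanish. Then (4.1) gives $\operatorname{tr}L[\psi]^2=\operatorname{tr}L[v]^2$. After acting by $G$ we may assume $L[\psi]$ is diagonal. Its entries are $(\mu,\varepsilon_j)$, where $\mu$ is the mean weight of $\psi$, and so $|\mu|=|\lambda|$.

Every weight of $V_\lambda$ has length at most $|\lambda|$, with equality only on the Weyl orbit of $\lambda$. By strict convexity of the Euclidean ball, $\psi$ is a weight vector whose weight lies in this orbit. This is the familiar characterisation by minimal variance [3], and it proves:

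**Lemma 4.2.** *If $\Delta_{ij}=0$ for all $i,j\in R$, then $\psi$ is coherent.*

## 4.3 Solution for the Orthogonal Groups

For $\mathrm{Spin}(N)$ every coefficient $d_j$ in (4.1) is positive, so $P[\psi]\prec P[v]$ by Lemma 4.1. This gives majorisation of the channel output for pure inputs, and subadditivity extends it to mixed inputs.

If $\psi$ attains the entropy $S_\lambda$, then $P[\psi]$ and $P[v]$ have the same spectrum. Hence
$$0=\operatorname{tr}P[v]^2-\operatorname{tr}P[\psi]^2=\sum_{i,j}d_id_j\Delta_{ij},$$
and Lemma 4.2 applies. We have proved the first main result.

**Theorem 4.1.** *Let $G=\mathrm{Spin}(N)$, $N\ge3$, and let $\lambda$ be any dominant integral weight. Then*
$$\mathcal C(\omega)\prec\mathcal C(vv^*)$$
*for every state $\omega$. In particular $S(\mathcal C(\omega))\ge S_\lambda$, where $S_\lambda$ is given by (3.3) and (3.6). Equality holds exactly for the coherent states.*

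For example, on spherical harmonics of degree $k$ the optimal output spectrum is proportional to
$$\Big(1,\ \frac1{k+1},\dots,\frac1{k+1},\ \frac{N-2}{(k+1)(2k+N-2)}\Big),$$
where the middle value occurs $N-2$ times.

# 5 A Closer Look at the Symplectic Groups

Throughout this section $G=\mathrm{Sp}(N)$ and $N=2n$. The $a_j$ are then increasing. The relation $\bar D_j=1-D_{N-j}$ holds for all $j\in R$, the case $j=n$ following from Lemma 3.1. Consequently $\Delta_{N-i,N-j}=\Delta_{ij}$.

Since $\theta=-1$, the coefficients $d_j$ with $j>n$ may be negative. We first locate them and then introduce them one at a time.

## 5.1 Locating the Negative Coefficients

For $1\le t\le n$ put $y_t=x_{\bar t}$ and $r_t=x_t/a_{t+1}$. The $r_t$ are non-increasing. For $t<n$, equation (3.4) gives $d_t=m_tr_t$ and
$$a_{\bar t}(y_t-y_{t+1})=-a_{\bar t}\,d_{N-t}=m_t(r_t-y_{t+1})\le d_t . \tag{5.1}$$
As $0\le m_t<a_{\bar t}$, the inequality $y_{t+1}\le r_t$ implies $y_{t+1}\le y_t\le r_t$. For $t>1$ it therefore implies $y_t\le r_{t-1}$.

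Let $t_0$ be the largest $t<n$ with $d_{N-t}<0$, or zero if there is none. Downward induction shows that
$$d_{N-t}\le0\quad(t\le t_0),\qquad d_j\ge0\quad(t_0<j<N-t_0). \tag{5.2}$$
Since $a_{\bar t}>1$, equation (5.1) also gives
$$d_j+d_{N-j}>0\qquad(j\in R). \tag{5.3}$$

Now define the truncated operators
$$X_t=y_t+\sum_{j=t}^{N-t}d_jD_j,\qquad 1\le t\le n .$$
The diagonal of $X_t$ equals $x_t$ for $j\le t$, equals $x_j$ for $t\le j\le\bar t$, and equals $y_t$ for $j\ge\bar t$. In particular $X_1=P$. We have
$$X_t-X_{t+1}=d_tD_t-d_{N-t}\bar D_t\qquad(t<n), \tag{5.4}$$
where the right side is zero for $t\notin R$, and
$$x_t-X_t=\sum_{j=t}^{N-t}d_j(1-D_j),\qquad \bar X_t-y_t=\sum_{j=t}^{N-t}d_{N-j}(1-D_j). \tag{5.5}$$

## 5.2 Deriving the Crossing Inequality

We now compare the two operators in (5.5). The calculation is a form of the crossing relation between the resolvent of $L$ and its transpose, familiar from characteristic identities and Yangians [1, 9].

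Fix $t$, and let $\lambda'$ be obtained from $\lambda$ by lowering its first $t$ components to $\lambda_t$. Its differences are $m_j$ for $t\le j\le N-t$, and zero otherwise. The formula for $X_t$ therefore defines an operator $X$ on $V\otimes V_{\lambda'}$. By Lemma 3.1, $X_t[\omega]=X[\omega']$, where $\omega'$ is the reduction of $\omega$.

In this subsection $L$ acts on $V\otimes V_{\lambda'}$. This module is the sum of the $V_{\lambda'+\varepsilon_j}$ for which $\lambda'+\varepsilon_j$ is dominant, and this excludes $j>\bar t$. By the formula for the quadratic Casimir, $L$ acts on these components as $\lambda'_j-j+1-\chi_j$. Hence
$$\ell_{\bar t}\le L\le\lambda_t,\qquad \ell_{\bar t}=-\lambda_t-N+t-1. \tag{5.6}$$

Apply (3.2) for the weight $\lambda'$. Outside the range $t\le j\le N-t$, all the differences below vanish. Inside it, the coefficients $m_j$ and $\ell_{j+1}$ agree with those of $\lambda$.

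First, (3.4) gives $\partial_j(LX)=\lambda_1\partial_jX$. So $(\lambda_1-L)X$ has constant diagonal, and is therefore a scalar. Its first diagonal entry shows that
$$(\lambda_1-L)X=(\lambda_1-\lambda_t)x_t . \tag{5.7}$$
If $\lambda_1>\lambda_t$, this implies $0<X\le x_t$. If $\lambda_1=\lambda_t$, then $X=P$ and $x_t=1$, so $0\le X\le x_t$.

Next put $k=N-j$, so that $\partial_j\bar X=-d_k$. By (3.2),
$$\partial_j(L\bar X)=-\ell_{j+1}d_k+m_kx_{k+1}+\mathbf 1_{j>n}d_j .$$
By (3.4),
$$m_kx_{k+1}=(\lambda_1-\ell_{k+1}-m_k)d_k+\mathbf 1_{k>n}d_j .$$
Moreover $\ell_{j+1}+\ell_{k+1}+m_k=-N-1-\mathbf 1_{j=n}$. Together these give
$$\partial_j(L\bar X)=(\lambda_1+N+1)d_k+d_j .$$
Again we obtain a scalar operator, namely
$$(\lambda_1+N+1+L)\bar X-X=(\lambda_1+N+1+\lambda_t)y_t-x_t . \tag{5.8}$$

Equation (5.7) can be written as $(\lambda_1-L)(x_t-X)=x_t(\lambda_t-L)$. Substituting this into (5.8) yields
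$$(\lambda_1+N+1+L)(\bar X-y_t)=\Big[\frac{y_t}{x_t}(\lambda_1-L)-1\Big](x_t-X).$$
By (5.6) we have $\lambda_1-L\le a_{\bar t}$ and $\lambda_1+N+1+L\ge a_t+1$. By (3.3),
$$(a_t+1)x_t=x_1+\dots+x_t\ge1 .$$
Working on each eigenspace of $L$, we arrive at the following inequality.

**Lemma 5.1.** *For $1\le t\le n$ and every state $\omega$,*
$$0\le X_t[\omega]\le x_t,\qquad \bar X_t[\omega]-y_t\le a_{\bar t}\,y_t\,\big(x_t-X_t[\omega]\big).$$
*If $\lambda_1>\lambda_t$, then $X_t[\omega]$ is positive definite.*

## 5.3 Estimating the Entropy

Fix a unit vector $\psi$, and write $\Phi(A)=\operatorname{tr}A\log A$. We wish to show that
$$\Gamma_t=\Phi(X_t[v])-\Phi(X_t[\psi])$$
is non-negative for $t=1$. By (5.2) and Lemma 4.1, $\Gamma_{t_0+1}\ge0$. It therefore suffices to prove $\Gamma_t\ge\Gamma_{t+1}$ for $t\le t_0$, and we may assume $t\in R$.

Set $d=d_t>0$, $b=-d_{N-t}\ge0$ and $D=D_t[\psi]$. For $0\le s\le1$ define
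$$A_s=(1-s)X_{t+1}[\psi]+sX_t[\psi],\qquad x(s)=x_{t+1}+sd,\qquad y(s)=y_{t+1}+sb .$$
Since $\lambda_1>\lambda_{t+1}$, the matrix $A_s$ is positive definite for $s<1$. We have $a_{\overline{t+1}}\,y_{t+1}\le a_{\bar t}\,y_t$, so Lemma 5.1 at both endpoints gives
$$x(s)-A_s\ge0,\qquad \bar A_s-y(s)\le a_{\bar t}\,y_t\,\big(x(s)-A_s\big).$$

Now $b\,a_{\bar t}\le d$ by (5.1), while $a_{\bar t}\,y_t\ge x_t$ by (3.3). Hence $b/y_t\le d/x_t$, and so
$$\frac{y(s)}{y_t}\ge\frac{x(s)}{x_t}\ge x(s).$$
Combining these inequalities,
$$\frac b{y(s)}\big(\bar A_s-y(s)\big)\le\frac d{x(s)}\big(x(s)-A_s\big). \tag{5.9}$$

By (5.4), for $s<1$,
$$\frac{\mathrm d}{\mathrm ds}\Phi(A_s)=d\operatorname{tr}D\log A_s+b\operatorname{tr}D\log\bar A_s+t(d+b).$$
We apply the tangent line bound
$$\log A\le\log c+\frac{A-c}c \tag{5.10}$$
to $A_s$ with $c=x(s)$, and to $\bar A_s$ with $c=y(s)$. As $D\ge0$, the two linear terms have non-positive sum by (5.9). Thus
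$$\frac{\mathrm d}{\mathrm ds}\Phi(A_s)\le t\big(d\log x(s)+b\log y(s)+d+b\big).$$
The right side is exactly the derivative obtained when $\psi=v$. Integrating gives $\Gamma_t\ge\Gamma_{t+1}$, and therefore $\Gamma_1\ge0$.

It remains to examine equality. Suppose $\Gamma_1=0$. We claim that
$$\operatorname{tr}D_t[\psi]\big(x_t-X_t[\psi]\big)=0\qquad(t\in R,\ t\le n). \tag{5.11}$$

For $t\le t_0$, the bound (5.10) for $A_s$ must be an equality when traced against $D$, for all $s<1$. Its two sides differ by a positive semidefinite matrix whose kernel is that of $A_s-x(s)$. So $(x(s)-A_s)D=0$, and we let $s\to1$.

For $t>t_0$, we use $\Gamma_{t_0+1}=0$. The matrices $X_{t_0+1}[\psi]$ and $X_{t_0+1}[v]$ then have the same spectrum. Comparing the traces of their squares shows $d_id_j\Delta_{ij}=0$ whenever $t_0<i,j<N-t_0$. Now (5.11) follows from (4.2) and (5.5).

By (5.11) and Lemma 5.1 we also have $\operatorname{tr}D_t[\psi](\bar X_t[\psi]-y_t)\le0$. Adding this to (5.11) and using (5.5),
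$$\sum_{j=t}^{N-t}(d_j+d_{N-j})\Delta_{tj}\le0 .$$
By (5.3), every $\Delta_{tj}$ in this sum vanishes. The symmetries $\Delta_{ij}=\Delta_{ji}=\Delta_{N-i,N-j}$ account for all remaining pairs, so $\psi$ is coherent by Lemma 4.2. This establishes the second main result.

**Theorem 5.1.** *Let $G=\mathrm{Sp}(2n)$, $n\ge2$, and let $\lambda$ be any dominant integral weight. Then*
$$S(\mathcal C(\omega))\ge S_\lambda$$
*for every state $\omega$, where $S_\lambda$ is given by (3.3) and (3.6). Equality holds exactly for the coherent states.*

## 5.4 The Failure of Majorisation

Take $n\ge3$ and $\lambda=(3,2,1,\dots,1)$, with $n$ non-zero components. Then
$$a_2=2,\quad a_3=4,\quad a_{n+1}=n+5,\quad a_{N-1}=2n+4,\quad a_N=2n+6 .$$
Equation (3.4) gives
$$x=\big(1,\ \tfrac12,\ \tfrac38,\dots,\tfrac38,\ y,\dots,y,\ y-\delta,\ y-\delta+b\big),$$
where each repeated value occurs $n-2$ times, and
$$y=\frac{3(n+3)}{8(n+5)},\qquad\delta=\frac1{8(n+5)},\qquad b=\frac{n+12}{2n+6}\,\delta .$$
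The two smallest entries have sum
$$2y-2\delta+\min(b,\delta). \tag{5.12}$$
We construct a state for which this sum is smaller.

Let $\Pi$ project onto the span of $e_{N-1}$ and $e_N$. Define a Hermitian operator $Q$ on $V_\lambda$ by
$$\langle u,Qu\rangle=\operatorname{tr}\Pi P[u]-(2y-2\delta+b)\|u\|^2 .$$
Like $\Pi$, it commutes with the subgroup $\mathrm{SU}(2)$ belonging to the root $\alpha=\varepsilon_1-\varepsilon_2$.

For any positive root $\beta$, equivariance gives
$$P[F_\beta v]=(\lambda,\beta)P[v]-\big[E_\beta,[F_\beta,P[v]]\big].$$
For $u_k=F_{\varepsilon_k-\varepsilon_3}v$, $k=1,2$, this implies $\langle u_k,Qu_k\rangle=x_{\bar3}-x_{\bar k}$. Thus
$$\|u_1\|^2=2,\quad\langle u_1,Qu_1\rangle=\delta-b,\qquad\|u_2\|^2=1,\quad\langle u_2,Qu_2\rangle=\delta .$$

The vector $u_2$ is a highest weight vector of spin one for this $\mathrm{SU}(2)$. Hence $w=F_\alpha u_2$ satisfies
$$E_\alpha w=2u_2,\qquad\|w\|^2=2,\qquad\langle w,Qw\rangle=2\delta .$$
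We may choose phases so that $E_\alpha u_1=u_2$. Then $\xi=u_1-\frac12w$ has spin zero, so it is orthogonal to both $w$ and $Qw$. It follows that
$$\|\xi\|^2=\tfrac32,\qquad\langle\xi,Q\xi\rangle=\tfrac12\delta-b .$$

For $\psi=\xi/\|\xi\|$ we obtain
$$\operatorname{tr}\Pi P[\psi]=2y-2\delta+\tfrac13(b+\delta).$$
Since $\frac12\delta<b<2\delta$, this is strictly less than (5.12). It is also an upper bound for the sum of the two smallest eigenvalues of $P[\psi]$. As the total trace is fixed, we conclude:

**Theorem 5.2.** *For $G=\mathrm{Sp}(2n)$, $n\ge3$, and $\lambda=(3,2,1,\dots,1)$, there is a pure input whose $2n-2$ largest output eigenvalues have a strictly greater sum than those of a coherent state.*

For $\mathrm{Sp}(6)$, for instance, $x=\frac1{256}(256,128,96,72,68,73)$. Its two smallest entries sum to $\frac{140}{256}$, whereas $\operatorname{tr}\Pi P[\psi]=\frac{139}{256}$.

# 6 Calculating the Classical Capacity

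We return to both families of groups. By Schur's lemma,
$$P[\omega]=\dim V_{\lambda+\varepsilon_1}\int_G\langle gv,\omega\,gv\rangle\,(ge_1)(ge_1)^*\,\mathrm dg .$$
So the channel $\omega\mapsto P[\omega]/T$ is entanglement breaking. Shor [13] proved that minimal output entropy is additive when one of the two channels has this property.

On pure inputs, the $k$-th tensor powers of this channel and of $\mathcal C$ have the same non-zero output spectrum. The minimal output entropy of $\mathcal C^{\otimes k}$ is therefore $kS_\lambda$, and its Holevo information is at most
$$k\big(\log\dim V_{\lambda+\varepsilon_1}-S_\lambda\big).$$
Independent, uniformly distributed coherent inputs attain this value, since their mean output is maximally mixed. The classical capacity is the regularised Holevo information [4, 12], giving our final result.

**Theorem 6.1.** *For every irreducible representation of $\mathrm{Spin}(N)$ or $\mathrm{Sp}(N)$, the one-box Cartan channel has classical capacity*
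$$\log\dim V_{\lambda+\varepsilon_1}-S_\lambda=\log\dim V_\lambda+\frac1T\sum_{j=1}^Nx_j\log x_j,$$
*where the $x_j$ are determined by (3.3).*

# 7 Conclusion

Together with the unitary case [11], Theorems 4.1 and 5.1 determine the minimal output entropy of the one-box Cartan channel for all four classical series and every highest weight. The symplectic groups show that coherent states can be the only entropy minimisers even when their outputs do not majorise the others.

We have not solved the entropy problem for an arbitrary added weight $\mu$, nor for the exceptional groups. Our expansion (4.1) relies on the partial sums of the weights of $V$ being small enough to be subtracted from $\lambda$ whenever they are needed. For larger $V_\mu$ this generally fails.
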